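\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\TE}{\mathcal T_g^s}
\newcommand{\pTE}{\widetilde{\mathcal T}_g^s}
\newcommand{\g}{\mathfrak g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{Compatible 2-forms on cluster algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein classified the 2-forms compatible with a cluster algebra and showed that for a punctured surface one obtains the Weil-Petersson form. We derive the classification from a single identity, without distinguishing the signs of matrix entries. One part of the identity is the mutation rule, and the other is the obstruction to compatibility. For surfaces, we find the kernel of the form by comparing adjacent corners of triangles, and identify the form with the Weil-Petersson form by one application of Stokes' theorem.
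\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, as introduced by S.~Fomin and A.~Zelevinsky~\cite{FZ}, comes with a family of coordinate systems, the clusters, whose transition maps are governed by an integer matrix $Z$. A 2-form is compatible with the algebra if it has constant coefficients in the logarithms of every cluster. The main theorem of M.~Gekhtman, M.~Shapiro and A.~Vainshtein \cite[Theorem~2.1]{GSV1} says that the coefficient matrices of such forms are obtained from $Z$ by rescaling its irreducible blocks. Their principal application is to the decorated Teichm\"uller space.

The proof in~\cite{GSV1} compares coefficients in adjacent clusters separately for three patterns of signs of a pair of entries of $Z$. The resulting rules must then be matched with matrix mutation. The same scheme is used for the generalization in \cite[Theorem~7]{GSV2}; see also \cite[Theorem~6.2]{GSV3}. One half of the theorem, the invariance of the form with matrix $Z$, has other proofs. Fock and Goncharov~\cite{FG} obtain it from a dilogarithm identity, and Hone and Kouloukas \cite[Lemma~1.1]{HK} by a computation that again sorts the indices by sign.

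In Section~2 we prove both halves at once. As in~\cite{GSV1}, we change variables and use that a certain function is not constant. As in~\cite{HK}, we first collect the terms that contain the mutated variable. The simplification comes from treating the two monomials of the exchange relation symmetrically. Then no cases arise, and the constant part of the answer is the mutation formula itself, so there is nothing left to match.

Section~3 proves the accompanying results on surfaces \cite[Theorems~3.2 and~3.3]{GSV1}. The kernel of $Z$ is found in~\cite{GSV1} by a decomposition into alternating cycles, and its dimension is found in~\cite{FST} by induction on the surface. We read it off from Penner's expression of a shear through two $h$-lengths \cite[Ch.~1, Corollary~4.16]{Pe3}. The comparison with the classical Weil-Petersson form rests in~\cite{GSV1} on a formula that Penner~\cite{Pe2} deduced from results of Wolpert. We prove this formula directly from the Petersson product. The tools are classical: Eichler integrals and the cup product \cite{Sh,A,Go}, and Haberland's reduction of the Petersson product to periods~\cite{Ha}. The closest results are the computation in shear coordinates for closed surfaces by S\"ozen and Bonahon~\cite{SB} and the duality of shears and lengths, which Wolpert~\cite{Wo} obtains by degenerating compact surfaces; see also~\cite{SWW}. The separate statement on denominators, \cite[Theorem~3.4]{GSV1}, is not considered here.

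\section{Cluster algebras with an arbitrary skew-symmetric matrix}

\subsection{Clusters and coefficient matrices}
Let $F$ be the field of rational functions in $f_1,\dots,f_n$ over $\R$ or $\mathbb C$, and let $Z=(z_{kl})$ be a skew-symmetric integer $n\times n$ matrix. The \emph{mutation} in direction $i$ replaces $(f,Z)$ by $(\bar f,\bar Z)$. Here $\bar f_k=f_k$ for $k\ne i$, and
\begin{equation}\label{exch}
f_i\bar f_i=M_++M_-,\qquad M_\pm=\prod_k f_k^{(|z_{ik}|\pm z_{ik})/2}.
\end{equation}
The $i$th row and column of $Z$ change sign, and
\begin{equation}\label{mut}
\bar z_{kl}=z_{kl}+\frac{|z_{ki}|z_{il}+z_{ki}|z_{il}|}{2}\qquad (k,l\ne i).
\end{equation}
The $n$-tuples obtained from $f$ by sequences of mutations are the \emph{clusters}; their elements generate the cluster algebra $\A(Z)$.

By~\eqref{exch}, every cluster generates the field $F$, so its logarithmic differentials $\xi_k=df_k/f_k$ form a basis of the rational 1-forms over $F$. Hence a rational 2-form has a unique expression
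\[
\omega=\sum_{k,l=1}^n\omega_{kl}\,\xi_k\wedge\xi_l
\]
with a skew-symmetric \emph{coefficient matrix} $\Omega=(\omega_{kl})$ over $F$. The cluster is \emph{log-canonical} for $\omega$ if $\Omega$ is constant. The form is \emph{compatible} with $\A(Z)$ if all clusters are log-canonical for it.

\subsection{The classification}
Let $\sim$ be the equivalence relation on indices generated by the pairs with $z_{kl}\ne0$. Its classes are the \emph{blocks} of $Z$. Their number is denoted by $r(Z)$, and $Z$ is \emph{irreducible} if $r(Z)=1$.

\begin{theorem}\label{main}
{\rm(i)} Suppose that $Z$ has no zero rows. A 2-form is compatible with $\A(Z)$ if and only if its coefficient matrix in the initial cluster is $\Omega=\Lambda Z$, where $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ is constant and $\lambda_k=\lambda_l$ for $k\sim l$. The compatible forms thus make up a vector space of dimension $r(Z)$, and $\Omega=\lambda Z$ if $Z$ is irreducible.

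{\rm(ii)} If $Z$ has $d$ zero rows, the condition becomes $\Omega=\Lambda Z+\Omega^0$, where $\Omega^0$ is any constant skew-symmetric matrix supported on the corresponding $d\times d$ principal submatrix. The dimension is then $r(Z)-d+\binom d2$.
\end{theorem}

\begin{proof}
Fix $i$. The logarithmic differential of~\eqref{exch} is
\[
\xi_i+\bar\xi_i=\frac12\sum_{k\ne i}\bigl(|z_{ik}|+hz_{ik}\bigr)\xi_k,
\qquad h=\frac{M_+-M_-}{M_++M_-}.
\]
The terms of $\omega$ that contain $\xi_i$ add up to $2\xi_i\wedge\sum_l\omega_{il}\xi_l$. Substituting for $\xi_i$, we see that the $i$th row and column of $\Omega$ change sign, and that for $k,l\ne i$
\begin{equation}\label{key}
\bar\omega_{kl}=\omega_{kl}+\frac{|z_{ik}|\omega_{il}+\omega_{ki}|z_{il}|}{2}
+\frac h2\,\bigl(z_{ik}\omega_{il}-z_{il}\omega_{ik}\bigr).
\end{equation}

(i) Let $\omega$ be compatible. The $i$th row of $Z$ is nonzero, so $h$ is not constant, and its coefficient in~\eqref{key} must vanish for all $k,l$. This says that the $i$th row of $\Omega$ is a constant multiple of the $i$th row of $Z$. Hence $\Omega=\Lambda Z$. This matrix is skew-symmetric exactly when $\lambda_k=\lambda_l$ for $z_{kl}\ne0$.

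Conversely, let $\Omega=\Lambda Z$. Then the last term of~\eqref{key} vanishes. Since $\lambda_i|z_{ik}|=\lambda_k|z_{ki}|$ by the skew-symmetry of $\Omega$, what remains is $\lambda_k$ times~\eqref{mut}. Thus $\bar\Omega=\Lambda\bar Z$, and by induction all clusters are log-canonical.

(ii) By~\eqref{mut}, a zero row stays zero under all mutations. The corresponding variable can only be replaced by $2/f_k$, so $\xi_k$ can only change sign. Hence $\Omega^0$ defines a compatible form, and so does $\Lambda Z$ by the preceding paragraph. Conversely, if $\omega$ is compatible, the first argument in (i) applies to each nonzero row $i$ of $Z$. In particular, it gives $\omega_{ki}=-\lambda_iz_{ik}=0$ whenever row $k$ is zero. So $\Omega$ has the stated form.
\end{proof}

\begin{example}
For $n=2$ and $Z=0$ the form $\xi_1\wedge\xi_2$ is compatible, although $\Lambda Z=0$. The hypothesis in (i) is therefore needed. It is tacit in~\cite{GSV1} and explicit in~\cite{GSV2}.
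\end{example}

\begin{remark}
The proof of (i) also covers a skew-symmetrizable matrix with stable variables, that is, \cite[Theorem~7]{GSV2}. Formula~\eqref{key} is unchanged, and the condition is $\omega_{il}=\lambda_iz_{il}$ for mutable $i$ and all $l$. For mutable $i,k$ we still have $\lambda_i|z_{ik}|=\lambda_k|z_{ki}|$, because $\lambda_iz_{ik}=-\lambda_kz_{ki}$ and the entries $z_{ik}$, $-z_{ki}$ have the same sign. The coefficients with two stable indices are arbitrary, and remain constant by~\eqref{key}.
\end{remark}

\subsection{Reduction to $\tau$-coordinates}
Let $\omega_Z$ be the form with $\Omega=Z$. We have seen that in every cluster its coefficient matrix is the matrix attached to that cluster. For any cluster put $\tau_j=\prod_kf_k^{z_{jk}}$, and let $I$ index a basis of the row space of its matrix. The forms $d\tau_j/\tau_j=\sum_kz_{jk}\xi_k$, $j\in I$, are independent, and their common kernel is the kernel of $\omega_Z$. So the $\tau_j$, $j\in I$, are local coordinates on the quotient $\X^\omega$ by the kernel foliation. A 2-form on $\X^\omega$ is \emph{compatible} if these coordinates are log-canonical for it for every cluster.

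\begin{corollary}\label{cor}
If $Z\ne0$ is irreducible, then $\omega_Z$ descends to a compatible symplectic form on $\X^\omega$, and every compatible form on $\X^\omega$ is a constant multiple of it.
\end{corollary}

\begin{proof}
A skew-symmetric bilinear form induces a nondegenerate form on the quotient by its kernel. Hence $\omega_Z$ is expressed through the $d\tau_j/\tau_j$, $j\in I$, by a constant nondegenerate matrix. This proves the first claim. Since the $\tau_j$ are Laurent monomials, the pullback of any compatible form on $\X^\omega$ is compatible with $\A(Z)$. By Theorem~\ref{main}, it equals $\lambda\omega_Z$.
\end{proof}

\section{The case of Teichm\"uller space}

Let $\Sigma$ be a connected oriented surface of genus $g$ with $s\ge1$ punctures and negative Euler characteristic. Fix an ideal triangulation $\Delta$ of $\Sigma$ with edge set $E$.

\subsection{Penner coordinates and shears}
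A point of the decorated Teichm\"uller space $\pTE$ is a point of the Teichm\"uller space $\TE$ together with a horocycle at each puncture. Forgetting the horocycles gives a fiber bundle $\rho\colon\pTE\to\TE$. Let $x_e$ be half the signed distance between the horocycles along the edge $e$; the \emph{Penner coordinates} are $f_e=\exp x_e$. We use Penner's theorem that $x=(x_e)$ is a diffeomorphism of $\pTE$ onto $\R^E$ \cite{Pe1,Pe3}.

Write $\Sigma=\HH/\Gamma$, where $\HH$ is the upper half-plane and $\infty$ is not a cusp of $\Gamma$. If the horocycles at cusps $p,q$ have Euclidean diameters $\delta_p,\delta_q$, then
\begin{equation}\label{len}
x_{pq}=\log|p-q|-\tfrac12\log(\delta_p\delta_q).
\end{equation}

Define $Z=Z(\Delta)$ as in~\cite{GSV1}: each corner at which an edge $b$ follows an edge $a$ counterclockwise around a puncture contributes $1$ to $z_{ab}$ and $-1$ to $z_{ba}$. Lift an edge $e$ to a geodesic directed from $p$ to $q$. Let $T_l=pql$ and $T_r=pqr$ be the triangles on its left and on its right. Then
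\begin{equation}\label{shear}
(Zx)_e=x_{pl}-x_{lq}+x_{qr}-x_{rp}
=\log\frac{|p-l|\,|q-r|}{|l-q|\,|r-p|}=:\sigma_e .
\end{equation}
The first equality is the definition of $Z$. The second follows from~\eqref{len} and holds for any ideal quadrilateral with any four horocycles. The number $\sigma_e$ is the \emph{shear coordinate} of $e$.

\subsection{The gauge group and the kernel}
Moving the horocycles adds to $x$ a vector $G(t)$, where $t\in\R^s$ and $G(t)_e=t_P+t_Q$ for an edge $e$ with ends $P,Q$. A set $S\subseteq E$ is \emph{representative} if this action is faithful on the coordinates $x_e$, $e\in S$, and $S$ is minimal with this property.

\begin{theorem}\label{ker}
{\rm(i)} The map $G$ is an isomorphism of $\R^s$ onto $\ker Z$.

{\rm(ii)} If $S$ is representative, then $|S|=s$ and the restriction of $\omega_Z$ to the coordinate subspace $\R^{E\setminus S}$ is nondegenerate.

{\rm(iii)} If $S$ is representative, then each component of the graph formed by all the punctures and the edges of $S$ has exactly one cycle, and this cycle is odd.
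\end{theorem}

\begin{proof}
(i) Given $x\in\R^E$, assign to the corner $p$ of each triangle $pql$ the weight $\frac12(x_{pq}+x_{pl}-x_{lq})$. Then $x_{pq}$ is the sum of the weights of the corners $p$ and $q$. By~\eqref{shear}, $(Zx)_e$ is twice the difference of the weights of the corners $p$ of $T_l$ and $T_r$. So $Zx=0$ if and only if all corners at each puncture $P$ have a common weight $t_P$, and in that case $x=G(t)$. Conversely, for $x=G(t)$ every corner at $P$ has weight $t_P$. Hence $Zx=0$, and $x$ determines $t$.

(ii) By (i), $S$ is representative exactly when the $x_e$, $e\in S$, form a minimal spanning set, that is, a basis, of $(\ker Z)^*$. Thus $|S|=s$ and $\R^{E\setminus S}$ is a complement of $\ker Z$. A skew-symmetric form is nondegenerate on any complement of its kernel.

(iii) The equations $t_P+t_Q=0$ along the edges of a connected graph have a nonzero solution exactly when the graph is bipartite. By faithfulness, each component contains an odd cycle, and so has at least as many edges as vertices. Since $|S|=s$, equality holds in each component, and the cycle is unique.
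\end{proof}

\subsection{Comparison with the Petersson product}
We recall the analytic description of $\TE$, see \cite{A,AB}. Let $w$ be the coordinate on $\HH$, let $y=\Im w$, and let $dA$ be the Euclidean area element. Tangent vectors to $\TE$ at $\Sigma$ correspond bijectively to Beltrami differentials $\mu_\phi=-4y^2\bar\phi$, where $\phi(w)\,dw^2$ is an integrable holomorphic quadratic differential on $\Sigma$. When a cusp is moved to $\infty$, such a $\phi$ decays exponentially as $y\to\infty$. In particular, $y^2|\phi|$ is bounded on $\HH$. The Weil-Petersson form, whose constant factor is a matter of convention, is
\[
W(\phi,\psi)=-2\Im\int_\Sigma\mu_\phi\bar\mu_\psi\,\frac{dA}{y^2}
=32\Im\int_\Sigma\phi\bar\psi\,y^2\,dA .
\]
By the Ahlfors--Bers theorem, the deformation $\mu_\phi$ is generated by a vector field $v$ with $\partial v/\partial\bar w=\mu_\phi$ in the sense of distributions. This field is continuous on the closed disk $\HH\cup\R\cup\{\infty\}$ and tangent to its boundary, and each cusp $p$ moves with velocity $v(p)$.

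\begin{proposition}[Penner's formula]\label{pen}
One has $\rho^*W=\omega_Z=\sum_{a,b\in E}z_{ab}\,dx_a\wedge dx_b$.
\end{proposition}

\begin{proof}
Identify the Lie algebra $\g$ of $PSL_2(\R)$ with the real polynomials $A(X)$ of degree at most two, viewed as vector fields. It carries the invariant form
\[
\langle A,B\rangle=A'B'-AB''-A''B,
\]
the polarized discriminant; the right hand side does not depend on $X$. Given $\phi$, let $w\mapsto K_w\in\g$ be a primitive of the closed form
\[
dK=(X-w)^2\phi\,dw+(X-\bar w)^2\bar\phi\,d\bar w .
\]
This form is $\Gamma$-equivariant, so $K_{\gamma w}=\gamma_*K_w+C_\gamma$ with constants $C_\gamma\in\g$. By the decay of $\phi$, the function $K$ has a limit $K_p$ at each cusp $p$, common to all triangles at $p$.

We first show that $K$ can be chosen so that $v(p)=K_p(p)$. The vector field $u(w)=K_w(w)$ satisfies $\partial u/\partial\bar w=(w-\bar w)^2\bar\phi=\mu_\phi$, so $v-u$ is holomorphic. For $w=a+iy$ we have $\Im u=yK_w'(a)$ and $\partial_yK'_w(a)=4y\Re\phi=O(1/y)$. Hence $\Im u=O(y|\log y|)$ as $y\to0$, locally uniformly in $a$. By the reflection principle, $v-u$ extends across $\R$. The construction commutes with $PSL_2(\R)$, so it extends across $\infty$ as well. Thus $v-u$ is a holomorphic vector field on the sphere that is real on $\R$, that is, an element of $\g$. Adding it to $K$, we get $u=v$ and $v(p)=K_p(p)$.

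Next we express the variations of lengths and shears through $K$. For a lifted edge $pq$ put $H=(X-p)(X-q)/(p-q)$. Move the horocycle at each cusp $p$ by the infinitesimal isometry $K_p$, so that $\dot p=K_p(p)$ and $\dot\delta_p/\delta_p=K_p'(p)$. To find the variation of $x_{pq}$ we may subtract $K_p$ from both motions. Then~\eqref{len} gives, with $A=K_q-K_p$,
\begin{equation}\label{dx}
\dot x_e^\phi=\frac{A(q)}{q-p}-\frac{A'(q)}2=\frac12\langle H,K_q-K_p\rangle .
\end{equation}
By equivariance, this does not depend on the lift of $e$. The cusps move with their true velocities, so by~\eqref{shear} the variation of the shears in the direction $\phi$ is $\dot\sigma^\phi=Z\dot x^\phi$.

For a lifted triangle $T$, let $K^T\in\g$ be the polynomial that agrees with $v$ at the three vertices of $T$. Then
\begin{equation}\label{ds}
K^{T_l}-K^{T_r}=\dot\sigma_e^\phi\,H .
\end{equation}
Indeed, the left hand side vanishes at $p$ and $q$, so it equals $cH$ for some $c$. After subtracting $K^{T_r}$ from $v$, only the vertex $l$ of the quadrilateral moves, and~\eqref{shear} gives $\dot\sigma^\phi_e=cH(l)\bigl(\frac1{l-p}-\frac1{l-q}\bigr)=c$.

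Now let $L$ be constructed from $\psi$ as $K$ was from $\phi$. The equality $v(p)=K_p(p)$ implies $K^{\gamma T}=\gamma_*K^T+C_\gamma$. Hence the 1-forms $\langle K-K^T,dL\rangle$ descend to the triangles of $\Delta$. Since $\langle A,(X-w)^2\rangle=-2A(w)$ for every quadratic polynomial $A$, their differential is
\[
\langle dK\wedge dL\rangle=8y^2(\phi\bar\psi-\bar\phi\psi)\,dw\wedge d\bar w
=32\Im(\phi\bar\psi)\,y^2\,dA .
\]
Apply Stokes' theorem to each triangle. The cusps contribute nothing, by the decay of $\phi$ and $\psi$. Each edge is traversed once in each direction, so $K$ cancels, and \eqref{ds} and~\eqref{dx} yield
\[
W(\phi,\psi)=\sum_{e\in E}\int_p^q\langle K^{T_r}-K^{T_l},dL\rangle
=-2\sum_{e\in E}\dot\sigma_e^\phi\,\dot x_e^\psi
=\omega_Z(\dot x^\phi,\dot x^\psi).
\]
Finally, any tangent vector $\dot x$ to $\pTE$ that projects to $\phi$ satisfies $Z\dot x=\dot\sigma^\phi=Z\dot x^\phi$. It therefore differs from $\dot x^\phi$ by an element of the kernel of $\omega_Z$.
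\end{proof}

\subsection{The cluster algebra of a surface}
Assume now, as in~\cite{GSV1}, that $\Delta$ is \emph{perfect}: each triangle has three distinct sides, and at least three half-edges meet at each puncture. Consider the cluster algebra $\A(Z(\Delta))$ whose initial cluster consists of the Penner coordinates $f_e$.

\begin{theorem}
{\rm(i)} The space $\pTE$ is the positive part of the toric chart of any cluster.

{\rm(ii)} The map $f\mapsto\tau$ on this positive part is the projection $\rho$, written in exponentiated shear coordinates.

{\rm(iii)} The corank of $Z(\Delta)$ is $s$.

{\rm(iv)} Up to a constant factor, the only compatible symplectic form on $\TE$ is the Weil-Petersson form.
\end{theorem}

\begin{proof}
For the initial cluster, (i) is Penner's theorem. By~\eqref{exch}, a mutation is a bijection between the positive parts of adjacent charts, so (i) holds for all clusters.

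By~\eqref{shear}, $\tau_e=\exp\sigma_e$. By Theorem~\ref{ker}(i), the surjective submersions $\rho$ and $Z\colon\R^E\to Z(\R^E)$ have the same fibers, of dimension $s$. This gives (ii) and (iii).

Statement (iv) follows from Corollary~\ref{cor} and Proposition~\ref{pen} once we know that $Z$ is irreducible. Suppose that $b$ follows $a$ at a corner of a triangle $T$ and that $z_{ab}=0$. Then $a$ follows $b$ at some other corner. The sides of $T$ are distinct, so this corner belongs to another triangle, which lies across both $a$ and $b$ from $T$. Orientation then forces the two corners to lie at the same end of $a$ and at the same end of $b$. Only two half-edges meet at that puncture, a contradiction. Thus the three sides of any triangle belong to one block, and $Z$ is irreducible because $\Sigma$ is connected.
\end{proof}

\end{document}
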